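# How Many Incomplete Votes Does Representation Need?

Claude

*Autonomous unpublished manuscript*

## Abstract

Civic-participation platforms choose $k$ representative comments out of $m$, while each participant votes on at most $t$ of them. We show that $O(\frac mt k^3\log k\log\frac m\delta)$ randomly drawn participants suffice, with probability $1-\delta$, for the strong fairness axiom EJR+, for every $t\ge k$. The best previous bounds were larger by a factor of about $k^2$ for $t=k$ and about $k$ for $t=m$. For $t=m$ our bound is optimal up to a power of $\log k$. For justified representation with $t\ge 2k$ and many comments, we prove that the optimal number of participants is $\tilde\Theta(mk^2/t)$. Finally, we determine the exponent of $m$ in the complexity of non-adaptive algorithms and show that it is $\Theta(\sqrt k)$, which confirms a conjecture of Halpern et al.

## 1 Introduction

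Deliberation platforms such as Polis summarize a discussion by a short list of comments, chosen from the participants' agree/disagree votes. Each participant sees only a few comments. If the list is to speak for the whole population, including its minorities, how many participants must be consulted, and how much must each be asked?

Halpern et al. (2023) posed this as an approval-based committee election with $m$ candidates and $k$ seats. A *noisy query* reveals the votes of one random voter on at most $t$ candidates. Their main theorem states that, for $t>k$,
$$O\left(\left\lceil\tfrac{m-k}{t-k}\right\rceil k^6\log k\log\tfrac m\delta\right)$$
adaptive queries give *extended justified representation* (EJR) and *optimal average satisfaction* (OAS). They also showed that non-adaptive algorithms can need $\Omega(m^{11})$ queries even for the weaker *justified representation* (JR), and conjectured that the exponent grows polynomially in $k$.

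Brill and Peters (2023) obtained the stronger axiom EJR+, without OAS, from $O(mk^4\log k\log m)$ queries of size $k$. For complete ballots ($t=m$), Kehne (2026) obtained EJR+ from $k^4\operatorname{polylog}(k)\log\frac m\delta$ voters. He proved a lower bound of $\Omega(k^3)$ for JR and showed that a dependence on $\log m$ is necessary. Related models concern voter coverage (Lindeboom et al. 2025) and learning from reported violations (Connor 2026).

**Our approach and results.** In Section 3 we settle the non-adaptive problem. For every $k$, the exponent is exactly the one certified by the linear program of Halpern et al. It lies between $\sqrt{k/8}$ and $\lceil\frac\pi2\sqrt{k+1}\rceil$.

Section 4 contains our main result: EJR+ from $O(\frac mtk^3\log k\log\frac m\delta)$ noisy queries for all $t\ge k$, in polynomial time. The idea is to measure each candidate's support precisely only a few times. In between, we measure how much that support has dropped, which is far cheaper. We can add OAS at the same cost when $t=m$, and at cost $\tilde O(mk^4/t+k^5)$ when $t\ge3k$. Here $\tilde O$ and $\tilde\Theta$ hide powers of $\log\frac m\delta$.

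Our lower bounds show that the cubic dependence is correct for $t=m$. It is not correct for JR when $m$ is much larger than $t$: there we prove matching bounds of $\tilde\Theta(mk^2/t)$. For EJR+ with small $t$, a gap of about $k$ remains.

## 2 Preliminaries

Each voter $i\in N=[n]$ approves a set $A_i\subseteq C$, where $|C|=m>k$. Let $N_c$ be the set of voters who approve $c$. We measure a group $V$ in seats, by $\mu(V)=k|V|/n$. Expectations are over the ballot $A$ of a uniformly random voter, and $1_c=\mathbb I[c\in A]$.

**Notions of representation.** For $W\subseteq C$, the *gain* of $c$ at level $\ell\in[k]$ is
$$g_\ell(c\mid W)=\tfrac1\ell\,\mu(\{i\in N_c:|A_i\cap W|<\ell\}).$$
Gains can only fall as $W$ grows. A committee $W$ of size $k$ satisfies *JR* (Aziz et al. 2017) if $g_1(c\mid W)<1$ for all $c\notin W$. It satisfies *EJR+*, which implies EJR, if $g_\ell(c\mid W)<1$ for all $c\notin W$ and all $\ell$.

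Let $\operatorname{avs}_W(V)$ be the average of $|A_i\cap W|$ over $V$. The committee satisfies *OAS* if $\operatorname{avs}_W(V)\ge\lambda$ whenever $\lambda\in[0,k]$, $\mu(V)\ge\lambda+1$ and $|\bigcap_{i\in V}A_i|\ge\lambda$.

**Proportional approval voting.** The PAV score of $W$ is $\mathbb E[H_{|A\cap W|}]$, where $H_j$ is the $j$th harmonic number. For $c\notin W$ let $\Delta(W,c)=\mathbb E[1_c/(1+|A\cap W|)]$, and let $\Delta^*(W)$ be its maximum over $c$. We use two facts from Halpern et al. (2023).

First, put $z=|A\cap(W\cup\{c\})|$, and read $0/0$ as $0$. Replacing $x\in W$ by $c$ changes the score by $\mathbb E[(1_c-1_x)/z]$, and
$$\sum_{x\in W}\mathbb E[1_x/z]\le1-\Delta(W,c).\tag{1}$$
In particular, a committee of maximum score has $\Delta^*(W)<1/k$. The second fact is the following.

**Lemma 2.1.** *Suppose $\operatorname{avs}_W(V)>\mu(V)-1$ for all $c\notin W$ and all nonempty $V\subseteq N_c$. Then $W$ satisfies EJR+ and OAS. The hypothesis holds if $\Delta^*(W)<1/k$.*

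*Proof.* The first claim follows from the definitions. (In OAS, a group whose common candidates all lie in $W$ is already satisfied.) The second follows from $k\Delta(W,c)\ge\mu(V)/(1+\operatorname{avs}_W(V))$, which is Jensen's inequality. ∎

**Estimates.** Let $\Lambda$ be a large constant times $\log\frac m\delta$. For a random variable in $[0,b]$ with mean $p$, an *estimate with parameter $\eta$* is the average $\hat p$ of $\lceil2b\Lambda/\eta\rceil$ fresh samples. By Bernstein's inequality, except with probability $2e^{-\Lambda}$ it is *accurate*, meaning
$$|\hat p-p|\le\sqrt{p\eta}+\eta.\tag{2}$$
The means consistent with (2) then form a confidence interval of length $O(\sqrt{p\eta}+\eta)$. Our algorithms compute $\operatorname{poly}(m,\Lambda)$ estimates, so all are accurate except with probability $\delta^2/20$.

## 3 Exact Queries

An *exact query* $Q$, with $|Q|\le t$, returns the distribution of $A\cap Q$. It can simulate a noisy query, so lower bounds carry over. In this section $k$ and $t$ are fixed and $m$ is large.

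Call a random set $S\subseteq[L]$ *$h$-hiding* if $\Pr[S=\{1\}]\ge1/k$ and $\Pr[T\subseteq S]$ depends only on $|T|$ for $|T|\le h$. Let $d(k)$ be the least $d$ for which no $d$-hiding random subset of $[k+1]$ exists. Halpern et al. searched numerically for hiding sets to obtain their lower bounds. We show that this method loses nothing.

**Theorem 3.1.** *If $t\ge d(k)$, the number of non-adaptive exact queries needed to guarantee JR is $\Theta(m^{d(k)})$. If $t<d(k)$, no algorithm, adaptive or not, guarantees JR.*

**Theorem 3.2.** *Let $k\ge8$ and $h=\lfloor\sqrt{k/8}\rfloor$.*

*(a) Querying all sets of size $\lceil\frac\pi2\sqrt{k+1}\rceil$ suffices for EJR+ and OAS.*

*(b) For a non-adaptive algorithm with $o(m^{h+1})$ queries, the worst-case probability of satisfying JR tends to $0$.*

*Moreover, $\sqrt{k/8}<d(k)\le\lceil\frac\pi2\sqrt{k+1}\rceil$.*

The earlier upper bound on the exponent was about $2k/3$. The algorithm in (a) runs PAV on any profile consistent with the responses. The proofs, in Appendix A, use Chebyshev polynomials as in approximate inclusion–exclusion (Linial and Nisan 1990). Part (b) uses a dual polynomial supported on squares, in the style of Špalek (2008).

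## 4 Noisy Queries

Each query now goes to an independent, uniformly random voter. Throughout, $t\le m$.

### 4.1 A Cubic Algorithm

The greedy justified candidate rule (Brill and Peters 2023) runs through $\ell=k,\dots,1$ and adds candidates of gain at least $1$. It tolerates errors of order $1/k$ in the gains. Reaching that precision takes about $k^3/\ell$ queries, and we cannot afford to do so after every addition.

Suppose, however, that no gain exceeds the threshold by more than $2\varepsilon$. A candidate then matters only until its gain has dropped by $O(\varepsilon)$. By (2), such a drop can be measured to within a fraction of $\varepsilon$ with about $k/(\ell\varepsilon)$ queries. Algorithm 1 exploits this while repeatedly halving $\varepsilon$. Decreasing thresholds (Badanidiyuru and Vondrák 2014) and the estimation of differences (Johnson and Zhang 2013) are familiar in other settings.

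**Algorithm 1.** Start with $W=\emptyset$ and $\ell=k$. While $\ell\ge1$ and $|W|<k$, run the following *stage*.

1. Let $r$ be the largest power of two with $r\le k-|W|$. Set $\varepsilon_r=\frac18r^{-3/4}k^{-1/4}$ and $\tau=1-\varepsilon_r$.
2. For $\varepsilon=2^j\varepsilon_r$, with $j$ decreasing from the least value such that $2\varepsilon>k$ down to $0$, run a *phase*. Set $W_0=W$ and split $C\setminus W_0$ into as few batches of size at most $t-k+r$ as possible. For each batch $Q$, using the query $W\cup Q$:
   - (a) Estimate $g_\ell(c\mid W_0)$ for all $c\in Q$, with parameter $\varepsilon^2/(100(1+2\varepsilon))$.
   - (b) Estimate the drop $g_\ell(c\mid W_0)-g_\ell(c\mid W)$ for all $c\in Q\setminus W$, with parameter $\varepsilon/100$.
   - (c) If the first estimate minus the second is at least $\tau+\varepsilon/2$ for some $c\in Q\setminus W$, add one such $c$ to $W$. After an addition, abandon the stage if $k-|W|<r$, and return to (b) otherwise.
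3. If the stage was not abandoned, decrease $\ell$ by one.

Finally, fill any empty seats arbitrarily.

**Theorem 4.1.** *For $t\ge k$, Algorithm 1 runs in polynomial time, makes $O(\frac mtk^3\log k\log\frac m\delta)$ queries, and satisfies EJR+ with probability at least $1-\delta$. Started at $\ell=1$, it satisfies JR with the same probability and makes $O(\frac mtk^3\log\frac m\delta)$ queries.*

The proof is in Appendix B.

### 4.2 Optimal Average Satisfaction

For OAS we return to the PAV score.

**Theorem 4.2.** *With probability at least $1-\delta$, one can find $W$ with $\Delta^*(W)<1/k$, and hence with EJR+ and OAS, using*

*(a) $\lceil32k^3H_k\ln\frac{km}\delta\rceil$ queries if $t=m$;*

*(b) $\tilde O(mk^4/t+k^5)$ queries if $t\ge3k$.*

Part (a) applies the exponential mechanism (McSherry and Talwar 2007), and we do not claim that it runs in polynomial time. It rests on the principle that stable algorithms generalize (Dwork et al. 2015). Part (b) combines local search under random deletions (Connor 2026) with a binary-tree scheme for running estimates (Dwork et al. 2010). The proofs are in Appendix C.

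### 4.3 Many Candidates

When $m$ is large, even one precise measurement per candidate is more than JR requires.

**Theorem 4.3.** *For $t\ge2k$, one can satisfy JR with probability at least $1-\delta$ using $\tilde O(mk^2/t+k^6)$ queries.*

The algorithm, given in Appendix D, proposes at most $k$ committees and checks each one. When a check fails, it finds a candidate to keep permanently, as in Connor's retention algorithm. The difficulty is to make the checks cheap. We choose each proposal at random so that a typical candidate is either far from violating JR or nearly a copy of a candidate whose support we know. A check then costs only $\tilde O(k)$ votes per candidate on average.

### 4.4 Lower Bounds

**Theorem 4.4.** *Let $k$ be sufficiently large and $\delta\le1/3$. Suppose an algorithm makes at most $T$ noisy queries and satisfies JR with probability at least $1-\delta$ on every profile. Then*

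*(a) $T=\Omega(k^3\log m/\log^2k)$ if $m\ge4k$;*

*(b) $T\ge\frac13k^3\ln\frac1\delta$ if $\delta\le(k+1)^{-3}$;*

*(c) $T=\Omega(mk^2/(t\log k))$ if $m\ge256k\ln k$.*

The proof is in Appendix E. Part (b) uses partition instances, as Kehne (2026) does, and is included for its dependence on $\delta$. Combining our bounds gives the following.

**Corollary 4.5.** *Let $k$ be sufficiently large and $\delta\le1/3$.*

*(a) For $t=m\ge4k$, the query complexities of JR, of EJR+, and of EJR+ together with OAS all equal $k^3\log\frac m\delta$ up to powers of $\log k$. For JR with $\delta\le m^{-3}$, the complexity is $\Theta(k^3\log\frac m\delta)$.*

*(b) For $t\ge2k$ and $m\ge k^4t$, the query complexity of JR is $\tilde\Theta(mk^2/t)$.*

## 5 Discussion

The natural complete answer would be $\tilde\Theta(k^3+mk^2/t)$ queries for all of these axioms and all $t\ge k$. We have proved this lower bound for $m\ge4k$, but the upper bound only in the two regimes of Corollary 4.5. Elsewhere our bounds for JR and EJR+ differ by a factor of up to $\tilde O(k)$, and the gap for OAS is larger. Extending Theorem 4.3 to EJR+ needs a new measure of progress, because violating candidates cannot always be kept permanently (Connor 2026). We have not treated the approximate axioms of Halpern et al., and we have not optimized constants or run experiments.

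## References

- Aziz, H., Brill, M., Conitzer, V., Elkind, E., Freeman, R., and Walsh, T. 2017. Justified representation in approval-based committee voting. *Social Choice and Welfare* 48.
- Badanidiyuru, A., and Vondrák, J. 2014. Fast algorithms for maximizing submodular functions. *SODA*.
- Brill, M., and Peters, J. 2023. Robust and verifiable proportionality axioms for multiwinner voting. arXiv:2302.01989.
- Connor, F. 2026. Learning proportional committees from violation feedback. arXiv:2608.30111.
- Dwork, C., Feldman, V., Hardt, M., Pitassi, T., Reingold, O., and Roth, A. 2015. Preserving statistical validity in adaptive data analysis. *STOC*.
- Dwork, C., Naor, M., Pitassi, T., and Rothblum, G. 2010. Differential privacy under continual observation. *STOC*.
- Halpern, D., Kehne, G., Procaccia, A. D., Tucker-Foltz, J., and Wüthrich, M. 2023. Representation with incomplete votes. *AAAI*. arXiv:2211.15608.
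- Johnson, R., and Zhang, T. 2013. Accelerating stochastic gradient descent using predictive variance reduction. *NeurIPS*.
- Kehne, G. 2026. Proportionality from sampled approvals. arXiv:2606.10446.
- Lindeboom, F., Brehm, M., Grossi, D., and Murukannaiah, P. 2025. Diverse committees with incomplete or inaccurate approval ballots. arXiv:2506.10843.
- Linial, N., and Nisan, N. 1990. Approximate inclusion–exclusion. *Combinatorica* 10.
- McSherry, F., and Talwar, K. 2007. Mechanism design via differential privacy. *FOCS*.
- Špalek, R. 2008. A dual polynomial for OR. arXiv:0803.4516.

# Appendix

## A Proofs for Exact Queries

Queries of size $d$ determine the expectation of every polynomial of degree at most $d$ in the variables $1_c$. Conversely, those expectations determine the responses.

We recall the planting argument of Halpern et al. Given an $h$-hiding $S\subseteq[L]$ with rational probabilities, identify $[L]$ with a random ordered tuple of candidates and let ballots be distributed as $S$. JR forces candidate $1$ into the committee. A fixed query contains more than $h$ planted candidates with probability $O(m^{-h-1})$. If no query does, the responses are independent of the order of the tuple, so candidate $1$ is selected with probability at most $k/L$.

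Hence $o(m^{h+1})$ non-adaptive queries succeed with probability at most $k/L+o(1)$. If $t\le h$, every algorithm succeeds with probability at most $k/L$.

### Proof of Theorem 3.1

Write $d=d(k)$. Planting with $h=d-1$ and $L=k+1$ gives both negative statements. The probabilities can be taken rational because the constraints form a rational linear program.

For the upper bound, define for $S\subseteq[k+1]$ and $j\in[d]$
$$\varphi_j(S)=\mathbb I[1\in S]\,\frac{\binom{|S|-1}{j-1}}{\binom k{j-1}}-\frac{\binom{|S|}j}{\binom{k+1}j}.$$
Let $\lambda$ be the maximum of $\Pr[S=\{1\}]$ subject to $\mathbb E\varphi_j(S)=0$ for all $j$. Average a feasible distribution over the permutations that fix $1$. The constraints then say that $\Pr[T\subseteq S]$ depends only on $|T|$ for $|T|\le d$. Thus $\lambda<1/k$.

By linear programming duality, there are reals $y_j$ such that, for all $S$,
$$\mathbb I[S=\{1\}]\le\lambda+\sum_jy_j\varphi_j(S)=\lambda+\Big(\mathbb I[1\in S]-\frac{|S|}{k+1}\Big)b(|S|).\tag{3}$$
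Here $b(z)=\sum_jy_j\binom{z-1}{j-1}/\binom k{j-1}$ is a polynomial of degree less than $d$.

Query all sets of size $d$. This determines $F(W)=\mathbb E\sum_{z=1}^{|A\cap W|}b(z)$ for every $W$. Return a committee $W$ that maximizes $F$.

Fix $c\notin W$, and put $W^+=W\cup\{c\}$ and $z=|A\cap W^+|$. For $x\in W^+$ we have $F(W^+)-F(W^+\setminus\{x\})=\mathbb E[1_xb(z)]$. This is smallest at $x=c$, so $\mathbb E[1_cb(z)]$ is at most the average $\mathbb E[zb(z)]/(k+1)$. Apply (3) to $S=A\cap W^+$, with $c$ in the role of $1$. This gives $\Pr[A\cap W^+=\{c\}]\le\lambda<1/k$, which is JR. ∎

### Proof of Theorem 3.2

**(a)** Let $d=\lceil\frac\pi2\sqrt{k+1}\rceil$ and let $s\ge1$ be real. Put $K=s/\sin^2\frac\pi{2d}\ge k+1$. With $T_d$ the Chebyshev polynomial, define
$$r(z)=\tfrac12\big(1+T_d(1-2z/K)\big),\qquad\text{so that}\qquad r(K\sin^2\theta)=\cos^2(d\theta).$$
Then $r(0)=1$ and $0\le r\le1$ on $[0,K]$. All $d$ roots $z_j$ of $r$ lie in $[s,K]$, and $s$ is a double root.

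Write $r(z)=\prod_j(1-z/z_j)$. For $0\le z\le2s$ every factor has absolute value at most $1$, so $r(z)\le(1-z/s)^2$. For $2s\le z\le K$ the same bound follows from $r\le1$. Hence $p(z)=(1-r(z))/z$ is a polynomial of degree $d-1$ with
$$\max\{0,(2s-z)/s^2\}\le p(z)\le1/z\qquad(1\le z\le k+1).$$

Let $W$ maximize the PAV score in some profile consistent with all queries of size $d$. For $c\notin W$, the quantity $\mathbb E[1_c\,p(1+|A\cap W|)]$ is the same in that profile and in the true one. In the former it is at most $\Delta(W,c)<1/k$. In the latter, any $V\subseteq N_c$ with $\mu(V)=s$ therefore satisfies
$$\frac1k>\frac sk\cdot\frac{2s-1-\operatorname{avs}_W(V)}{s^2}.$$
That is, $\operatorname{avs}_W(V)>s-1$. This is trivial when $\mu(V)<1$, so Lemma 2.1 applies.

**(b)** We construct an $h$-hiding subset of $[L]$ with $L=\lambda k$, for any positive integer $\lambda$. For $0\le i\le h$ let $j_i=4\lambda i^2\le L/2$. Put $\psi_0=1$, and $\psi_i=2(-1)^i\binom{2h}{h+i}/\binom{2h}h$ for $i\ge1$. Then $|\psi_i|\le2$. Also $\sum_i\psi_if(j_i)=0$ for every polynomial $f$ of degree less than $h$, because the $2h$th finite difference of $x\mapsto f(4\lambda x^2)$ vanishes.

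Let $U_j$ be the uniform distribution on $j$-subsets of $\{2,\dots,L\}$, and let $U_j^+$ be the same with $1$ added. Consider the signed measure
$$\sigma=\frac1k\sum_i\psi_i\,(U_{j_i}^+-U_{j_i}).$$
For $|T|\le h$ it gives mass zero to the supersets of $T$. This is clear if $1\notin T$. Otherwise it holds because $\Pr_{U_j}[T\setminus\{1\}\subseteq S]$ is a polynomial in $j$ of degree less than $h$.

We cover the negative part of $\sigma$ by symmetric measures.

- For odd $i$, add the uniform measure on $(j_i+1)$-subsets of $[L]$ with total mass $\frac{|\psi_i|L}{k(j_i+1)}\le\frac1{2i^2}$.
- For even $i$, add the uniform measure on $j_i$-subsets of $[L]$ with total mass $\frac{\psi_iL}{k(L-j_i)}$. This is $1/k$ for $i=0$ and at most $4/k$ otherwise.

The result is nonnegative and has total mass at most $\frac{\pi^2}{16}+\frac{1+2h}k\le\frac{\pi^2}{16}+\frac38<1$. Put the remaining mass on $\emptyset$. The set $\{1\}$ has mass at least $1/k$, so the distribution is $h$-hiding.

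Planting bounds the success probability by $1/\lambda+o(1)$ for every $\lambda$, which proves (b). It also rules out JR for $t\le h$. Together with (a) and Theorem 3.1, this gives the bounds on $d(k)$. ∎

## B Proof of Theorem 4.1

During a stage $|W|\le k-r$, so every query has size at most $t$. Both the gain and the drop equal $k/\ell$ times the probability of an event that the query reveals. Assume that all estimates are accurate.

**One phase.** Suppose all nonmembers have gain less than $\tau+2\varepsilon$ when a phase begins. We claim that every candidate added has gain at least $\tau$, and that all nonmembers have gain less than $\tau+\varepsilon$ if the phase is completed.

By (2), the error in step (a) is at most $\varepsilon/9$. If the true drop is at most $3\varepsilon$, the error in step (b) is at most $\varepsilon/5$. The current gain is then known to within less than $\varepsilon/2$. If the true drop exceeds $3\varepsilon$, its estimate exceeds $2.8\varepsilon$. The candidate is then rejected, and its gain is indeed below $\tau$. Since gains only fall, the claim follows.

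The supposition holds in the first phase because gains are at most $k$. By induction, a completed stage leaves $g_\ell(c\mid W)<\tau+\varepsilon_r=1$ for all $c\notin W$.

**Correctness.** If all levels are completed, we are done. Otherwise $|W|$ reaches $k$ at some level $\ell$, and all higher levels have been completed. At most $r$ candidates are added with a given value of $r$. So the gains of the $k$ additions sum to at least
$$k-\sum_rr\varepsilon_r\ge k-\tfrac18\sum_{j\ge0}2^{-j/4}>k-1.$$
Suppose $g_{\ell'}(c\mid W)\ge1$ for some $c\notin W$ and $\ell'\le\ell$. Appending $c$ gives a sequence of additions with nonincreasing levels and total gain greater than $k$.

This is impossible, by the usual budget argument. Suppose the last addition in which a voter is counted has level $j$. She is then counted at most $j$ times, each time with weight at most $\frac1j\cdot\frac kn$. So the total gain is at most $k$.

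**Queries.** Since $t-k+r\ge rt/k$, a phase has at most $2mk/(rt)$ batches. Summed over the $O(\log k)$ phases, a stage costs
$$O\Big(\frac{mk}{rt}\cdot\frac{k\Lambda}{\ell\varepsilon_r^2}\Big)=O\Big(\frac mt\cdot\frac{k^3\Lambda}\ell\sqrt{\frac rk}\Big)$$
queries, apart from repetitions of step (b). There is at most one completed stage for each $\ell$ and at most one abandoned stage for each $r$. Step (b) is repeated at most $k$ times in total, at a cost of $O(k\Lambda/\varepsilon_r)=O(k^2\Lambda)$ each. The total is $O(\frac mtk^3H_k\Lambda)$. The factor $H_k$ disappears if only $\ell=1$ is used. ∎

## C Proof of Theorem 4.2

**(a)** Draw $T$ ballots $B_1,\dots,B_T$. With $\beta=1/(16kH_k)$, output $W$ with probability $\nu(W)$ proportional to $\exp(\beta\sum_iH_{|B_i\cap W|})$.

Changing one ballot changes each $\nu(W)$ by a factor within $e^{\pm\gamma}$, where $\gamma=2\beta H_k=1/(8k)$. By Bayes' rule, given the output and $B_1,\dots,B_{i-1}$, the law of $B_i$ has density within $e^{\pm\gamma}$ relative to the population.

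Fix $W$ and $c\notin W$ with $p=\Delta(W,c)\ge1/k$. By (1), some $x\in W$ has $q=\mathbb E[1_x/z]\le(1-p)/k\le(1-1/k)p$. Let $W'$ be $W$ with $x$ replaced by $c$, and let $D=(1_c-1_x)/z$. Since $\nu(W)=\nu(W')e^{-\beta\sum_iD(B_i)}$,
$$\Pr[\text{output }W]=\Pr[\text{output }W']\cdot\mathbb E\big[e^{-\beta\sum_iD(B_i)}\mid\text{output }W'\big].$$
Under each of the conditional laws above, the mean of $e^{-\beta D}\le1-\beta D+\beta^2|D|$ is at most
$$1-\beta e^{-\gamma}p+\beta e^\gamma q+\beta^2e^\gamma(p+q)\le1-\beta p\Big(\frac1k-2\gamma-2\beta\Big)\le1-\frac\beta{2k^2}.$$
Each $W'$ arises from at most $km$ committees $W$. The probability that $\Delta^*\ge1/k$ is therefore at most $km\,e^{-\beta T/(2k^2)}\le\delta$.

**Restarts.** In part (b) and in Appendix D we call a run *sound* if certain bad events, including inaccurate estimates, do not occur. These events have total probability at most $\delta^2/10$. We show that sound runs are correct, and we bound the expected cost, counting unsound runs as zero.

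Abort any run that exceeds a large constant times its expected bound on steps or queries, and start again. Each run finishes with probability at least $1/2$. So $\lceil\log_2\frac2\delta\rceil$ runs give the stated worst-case guarantee.

**(b)** Let $W_j$ be the committee after $j$ steps, with $W_0$ arbitrary. Define
$$f_j=\frac1{1+|A\cap W_j|},\qquad G_j(c)=k\,\mathbb E[1_cf_j],\qquad G_j^*=k\Delta^*(W_j).$$
We maintain estimates of $G_j(c)$, for $c\notin W_j$, with error at most $\zeta=1/(8k)$. If all are below $1-\zeta$, we stop, and then $G^*_j<1$. Otherwise the candidate $c$ with the largest estimate replaces a uniformly random member.

This candidate has $G_j(c)\ge\max\{1-2\zeta,G_j^*/2\}$. By (1), the expected increase in the PAV score is at least
$$\frac{(1+1/k)G_j(c)-1}k\ge\frac{G_j(c)}{2k^2}.$$
The score lies in $[0,H_k]$. So both the number of steps and $\sum_jG_j^*$ have expectation $O(k^2\log k)$.

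*Maintaining the estimates.* At time $0$ we estimate all values directly. At time $j\ge1$, let $j'$ be $j$ with its lowest nonzero binary digit cleared. Every query contains $W_j\cup W_{j'}$, which leaves room for $t/3$ other candidates.

For $c\in W_{j'}\setminus W_j$, we estimate $G_j(c)$ directly. For every other $c\notin W_j$, we estimate $G_j(c)-G_{j'}(c)$ and add the estimate from time $j'$. Errors accumulate over $O(\log k)$ terms, so accuracy $\zeta/O(\log k)$ per term suffices.

We estimate the positive and negative parts of $k1_c(f_j-f_{j'})$ separately. We halve $\eta$, regrouping the unfinished candidates into batches each time, until the confidence intervals are short enough. By (2), candidate $c$ takes part in $\tilde O(k^3v_j(c)+k^2)$ queries, where
$$v_j(c)=k\,\mathbb E\big[1_c|f_j-f_{j'}|\big]\le G^*_j+G^*_{j'}.$$

*Queries.* Time $0$ costs $\tilde O(mk^4/t)$. At time $j\ge1$, direct estimates and incomplete batches cost $\tilde O(k^3(1+G_j^*+G_{j'}^*))$. Each index serves as $j'$ only $O(\log k)$ times, so these costs sum to $\tilde O(k^5)$ in expectation.

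It remains to bound $\sum_{j,c}v_j(c)$. For each ballot, the total variation of $(f_j)_j$ is at most $1$ plus twice its total increase. A uniformly random deletion raises $f_j$ by at most $f_j/k$ in expectation. Also $\sum_{c\in C}G_j(c)\le mG_j^*+k$. Hence the expected value of $\sum_{j,c}k\,\mathbb E[1_c|f_{j+1}-f_j|]$ is $O(mk\log k)$.

Each step lies in $O(\log k)$ of the intervals $(j',j]$, so $\sum_{j,c}v_j(c)$ has expectation $\tilde O(mk)$. Full batches therefore cost $\tilde O(mk^4/t)$. ∎

## D Proof of Theorem 4.3

Write $g=g_1$, and let $U(X)$ be the set of voters who approve no member of $X$. Let $J=\lceil\log_28k\rceil$. Let $\varepsilon_0$ and $\bar\varepsilon$ be the largest powers of two not exceeding $1/(4k)$ and $1/(32J)$, respectively.

The *scales* are the powers of two in $[2\varepsilon_0,\bar\varepsilon]$. There are at most $J$ of them. If there are none, then $k$ is bounded and Theorem 4.1 suffices.

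We maintain a *retained* set $W$, initially empty, and only add candidates with $g(c\mid W)\ge1-2\varepsilon_0$. If $|W|$ reaches $k$, then $\mu(U(W))\le1/2$ and JR holds. Each *round* will either retain a candidate or return a JR committee. It therefore suffices to bound the expected cost of a round by $\tilde O(mk/t+k^5)$.

### Constructing a proposal

A round grows a tentative set $X$, starting from $X=W$.

An *attempt* at $\varepsilon\ge\varepsilon_0$ draws $\lceil k^2\Lambda\rceil$ independent uniform candidates and estimates their gains $g(c\mid X)$ with parameter $\varepsilon_0^2/16$. A candidate *passes at $\varepsilon$* if its estimate is at least $1-\frac32\varepsilon$. By (2), gains of at least $1-\varepsilon$ pass and gains below $1-2\varepsilon$ do not.

The attempt *fails* if no candidate passes. Otherwise take the first one that does. If it also passes at $\varepsilon_0$, retain it and end the round. If not, add it to $X$.

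The round opens with an attempt at $\varepsilon_0$. It then runs *phases* with budgets $B=\bar\varepsilon,2\bar\varepsilon,4\bar\varepsilon,\dots$. A phase has one *block* $(B,\varepsilon)$ for each scale $\varepsilon$, in increasing order. The block makes attempts at $\varepsilon$ until one fails or $B/\varepsilon$ candidates have been added. In the latter case the block is *full*. We stop after the first phase that has no full block, and call the resulting set $X^+$.

For $x\in X^+$, let $T_x$ be the set of voters for whom $x$ is the earliest approved member of $X^+$. We have $\mu(T_x)\ge15/16$, so $|X^+|\le16k/15$. Each query thus has room for $t/3$ further candidates. There are $O(k)$ attempts, each costing $\tilde O(k^4)$ queries.

Besides accuracy, a sound run has the following two properties.

**(S1)** *After a failed attempt at $\varepsilon$, at most $m/k^2$ candidates have $g(c\mid X)\ge1-\varepsilon$.*

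For any one attempt, this is violated with probability at most $e^{-\Lambda}$.

**(S2)** *Let $X'$ be the tentative set at the end of a full block $(B,\varepsilon)$. Let $y(i)$ be the number of $c\in A_i$ with $g(c\mid X')\ge1-\varepsilon$, divided by $m$. Then the voters $i\in U(X')$ with $y(i)>\Lambda\varepsilon/B$ have measure at most $1/k$.*

To see this, fix a voter $i$ and note that gains only fall. For $i$ to be such a voter, the first draw in each of $B/\varepsilon$ attempts must miss the candidates in $A_i$ whose current gain is at least $1-\varepsilon$. Each time, these form more than a $\Lambda\varepsilon/B$ fraction of $C$. This has probability at most $e^{-\Lambda}$. By Markov's inequality, (S2) is violated with probability at most $k^2e^{-\Lambda}$.

If $|X^+|\le k$, put $R=\emptyset$. Otherwise let
$$\Gamma=\sum_{x\in X^+}(1-\mu(T_x))=|X^+|-k+\mu(U(X^+))\ge1.$$
The retained set contributes at most $1/2$ to $\Gamma$, and each block with budget $B$ contributes at most $2B$. Since $\frac12+2J\bar\varepsilon<1$, some block is full.

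From now on, let $B$ be the budget of the last phase with a full block. Then $\Gamma\le\frac12+8BJ$, and hence $\Gamma\le16BJ$. In particular $B\ge2\bar\varepsilon$, so there was a phase with budget $B/2$.

Let $(B,\varepsilon^*)$ be the first full block of phase $B$. Let $Y$ be the set of candidates it added, and let $P$ be the tentative set just before it. Choose $R\subseteq Y$ uniformly at random among the subsets of size $|X^+|-k$. Each member of $Y$ is chosen with probability
$$\rho\le\Gamma\varepsilon^*/B\le16J\varepsilon^*\le1/2.$$
The proposal is $X^+\setminus R$, filled up arbitrarily if necessary.

### Checking the proposal

Every voter left uncovered by the proposal lies in $\mathcal H=U(X^+)\cup\bigcup_{x\in R}T_x$, and $\mathcal H\subseteq U(W)$. Put $S_c=N_c\cap\mathcal H$ and $\gamma=\gamma(c)=1-\mu(S_c)$. For any $T\in\{\emptyset\}\cup\{T_x:x\in R\}$,
$$\mu(S_c)=\mu(T)+\mu(S_c\setminus T)-\mu(T\setminus S_c).$$
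The votes on $X^+\cup\{c\}$ determine membership in all these sets.

First estimate every $\mu(T)$ to within $\varepsilon_0/8$, using $\tilde O(k^3)$ queries. Then, for $\eta=1,\frac12,\frac14,\dots$, group the candidates not yet cleared into batches and estimate the other two terms with parameter $\eta$. *Clear* $c$ as soon as some $T$ gives an upper confidence bound on $\mu(S_c)$ below $1$.

Let $v=v(c)=\min_T\mu(S_c\triangle T)$. Taking $T=\emptyset$ shows $v\le1-\gamma$. The best upper bound exceeds $\mu(S_c)$ by at most $\varepsilon_0/4+O(\sqrt{v\eta}+\eta)$. If $\gamma\ge\varepsilon_0$, then $c$ is therefore cleared once $\eta$ is a small constant times $1/\kappa(c)$, where
$$\kappa(c)=(v+\gamma)/\gamma^2\le1/\gamma^2.$$
For $\gamma<\varepsilon_0$, set $\kappa(c)=\varepsilon_0^{-2}$.

We stop when $\eta$ is a small constant times $\varepsilon_0^2$. If every candidate is cleared, the proposal satisfies JR. Otherwise any remaining candidate has $g(c\mid W)\ge\mu(S_c)>1-\varepsilon_0$, and we retain one. The check costs $\tilde O\big(\frac kt\sum_c\kappa(c)+k^3\big)$ queries.

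It remains to prove that $\mathbb E_R\sum_c\kappa(c)=\tilde O(m)$.

### The expected cost of the check

Call $c$ *exceptional* if $g(c\mid X^+)\ge1-\bar\varepsilon$, or if $R\ne\emptyset$ and $g(c\mid P)\ge1-\varepsilon^*/2$. The last block of the round ended with a failed attempt at $\bar\varepsilon$. There was also a failed attempt at $\varepsilon^*/2$ before $Y$ was added, either in the preceding block or at the opening of the round. By (S1), at most $2m/k^2$ candidates are exceptional, and together they contribute $O(m)$.

If $R=\emptyset$, every other candidate has $\kappa\le\bar\varepsilon^{-2}=\tilde O(1)$. So assume $R\neq\emptyset$, and fix a candidate $c$ that is not exceptional. Define
$$b=g(c\mid X^+),\qquad a_x=\mu(N_c\cap T_x),\qquad Z=\sum_{x\in R}a_x,\qquad\gamma_P=1-g(c\mid P).$$
Then $\mu(S_c)=b+Z$, $\sum_{x\in Y}a_x\le1$, and $\gamma\ge\gamma_P>\varepsilon^*/2\ge\varepsilon_0$.

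If $\gamma\ge\bar\varepsilon/2$, then $\kappa\le4/\bar\varepsilon^2$. Otherwise $Z\ge\bar\varepsilon/2$, because $b<1-\bar\varepsilon$. Let $x\in R$ attain $a=\max_{x\in R}a_x$. Since $x$ was not retained, $\mu(T_x)\le1$. Therefore
$$v\le(b+Z-a)+(1-a)=\gamma+2(b+Z-a).$$
In both cases,
$$\kappa\le\frac4{\bar\varepsilon^2}+\frac{2Z}{\bar\varepsilon}\Big(\frac2{\gamma_P}+\frac{2(b+Z-a)}{\gamma_P^2}\Big).$$
We have $\mathbb EZ\le\rho$. Also $Z(Z-a)\le\sum_{x\ne x'\in R}a_xa_{x'}$, which has mean at most $\rho^2$. Since $\rho/\gamma_P\le32J$,
$$\mathbb E_R\,\kappa(c)\le\tilde O(1)\cdot\Big(1+\frac{\rho\,b}{\gamma_P^2}\Big).\tag{4}$$

This is $\tilde O(1)$ when $\gamma_P>\bar\varepsilon$. Group the remaining candidates by the scale $\varepsilon\ge\varepsilon^*$ with $\varepsilon/2<\gamma_P\le\varepsilon$.

Fix such a scale. Let $X'\subseteq P$ be the tentative set at the end of block $(B/2,\varepsilon)$, and define $y$ as in (S2). Every $c$ in the group has $g(c\mid X')\ge1-\varepsilon$. Exchanging the sums over candidates and voters gives
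$$\sum_{c\text{ in the group}}b(c)\le m\int_{U(X^+)}y\,d\mu.$$
If that block was not full, then $y\le k^{-2}$ by (S1), and the integral is at most $1/k\le4\varepsilon$. If it was full, then (S2) and $\mu(U(X^+))\le\Gamma\le16BJ$ bound the integral by $32J\Lambda\varepsilon+1/k$. Either way it is $\tilde O(\varepsilon)$.

The group therefore contributes $\tilde O(m\rho/\varepsilon)=\tilde O(m)$ to the sum of the last terms in (4). Summing over the at most $J$ scales proves the claim. The restart scheme of Appendix C completes the proof. ∎

## E Proof of Theorem 4.4

We may assume that exactly $T$ queries are made. In (a) and (b) we reveal complete ballots. Candidates not mentioned are approved by nobody.

**(a)** Let $s=\lfloor\ln m/\ln4k\rfloor$. Choose $r\in\{16,17\}$ with $k+r$ even, and put $\eta=r/k$. There are $M=(k+r)s$ voter types, arranged in pairs.

In each pair, an independent fair coin makes one type *heavy*, with frequency $(1+\eta)/M=1/(ks)$. The other type has frequency $(1-\eta)/M$. For each set of $s$ types there is a candidate approved by exactly those types. This uses $\binom Ms\le(4k)^s\le m$ candidates.

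Every committee leaves at least $16s$ types uncovered. If $s$ of them are heavy, it violates JR.

Suppose $T\le10^{-4}M/(\eta^2\ln k)$, and reveal the type of each sampled voter. Given the sample, the coins are independent. Let $Z$ be the difference between the two counts in a pair. The posterior log-odds of that pair's coin have absolute value $|Z|\ln\frac{1+\eta}{1-\eta}\le3\eta|Z|$. Call the pair *undecided* if $|Z|\le1/(6\eta)$. Each type in an undecided pair is heavy with posterior probability at least $1/3$.

Given the coins, $Z$ is a sum of $T$ independent variables in $\{-1,0,1\}$. Its mean has absolute value $2\eta T/M\le1/(12\eta)$, and its variance is at most $2T/M$. By Bernstein's inequality, a pair is decided with probability at most $k^{-2}$. So with probability at least $1-1/k$, fewer than $s$ pairs are decided.

In that event, the uncovered types meet at least $7s$ undecided pairs. The number of uncovered heavy types then stochastically dominates $\mathrm{Bin}(7s,1/3)$, which is at least $s$ with probability at least $1/2$. The algorithm thus fails with probability greater than $1/3$. Hence $T=\Omega(k^3s/\log k)$, as claimed.

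**(b)** Let $\mathcal P$ consist of $k+1$ equal parties, each approving only its own candidate. The algorithm omits the candidate of some party $j$ with probability at least $1/(k+1)$.

Let $\mathcal Q$ give party $j$ a share of $1/k$ and split the remaining voters equally. Under $\mathcal Q$, omitting that candidate violates JR. For one sample,
$$\mathbb E_{\mathcal Q}[(\mathcal P/\mathcal Q)^2]=1+\frac1{(k+1)^2(k-1)}\le e^{1/k^3}.$$
The Cauchy–Schwarz inequality gives $(k+1)^{-2}\le\delta e^{T/k^3}$. Since $(k+1)^{-2}\ge\delta^{2/3}$, the bound follows.

**(c)** Let $K=\lceil k/2\rceil$ and $w=k+1-K$. Take $k+1$ parties of $w-1$ voters each, together with $K$ further voters whom we call *floaters*. Then $n=kw\ge k^2/2$.

Each party has its own $\lfloor m/(k+1)\rfloor$ candidates, and its voters approve exactly these. Each floater approves each party's candidates independently with probability $q=64\ln k/m\le1/(4k)$. A given floater approves at least one candidate of a given party with probability $\pi\ge8\ln k/k$.

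Every committee omits all candidates of some party $j$. That party together with one floater has exactly $n/k$ voters. So JR requires every floater who approves a candidate of party $j$ to approve a committee member. Let $E_j$ be the event that party $j$ is omitted and JR holds.

Fix $j$. For each floater $a$, generate her votes on the other parties' candidates from her own sequence of independent $\mathrm{Bernoulli}(q)$ bits, reading a new bit whenever a new vote is examined. At the end, examine her votes on the committee. If she is sampled $n_a$ times, at most $n_at+k$ bits are read.

The event $E_j$ implies that, for every $a$, either $a$ approves no candidate of party $j$ or one of her first $n_at+k$ bits equals $1$. The counts $n_a$, the bit sequences and the votes on party $j$ are mutually independent. Hence
$$\Pr[E_j]\le\mathbb E\prod_a\big(1-\pi+\pi q(n_at+k)\big)\le\big(1-\pi+\pi q(Tt/n+k)\big)^K.$$
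The last step expands the product and uses $\mathbb E\prod_{a\in S}n_a\le(T/n)^{|S|}$ for every set $S$ of floaters.

If $T\le n/(4qt)$, then $\Pr[E_j]\le(1-\pi/2)^K\le k^{-2}$. The algorithm then succeeds with probability at most $(k+1)/k^2<2/3$. Therefore $T>n/(4qt)\ge mk^2/(512\,t\ln k)$. ∎
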